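\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{cases}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Gg}{\mathbb{G}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[A power saving in the twelfth moment]{A power saving in the twelfth moment of Dirichlet $L$-functions with smooth moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For squarefree $q^{\delta}$-smooth moduli $q$, we bound the twelfth moment of Dirichlet $L$-functions by $q^{2-1/37+O(\delta)}$ and the sixth moment by $q^{5/4-1/52+O(\delta)}$.
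\end{abstract}

\maketitle

\section{Introduction}

In 1978 Heath-Brown \cite{HB12} showed that
\[
\int_T^{2T}|\zeta(1/2+it)|^{12}\,dt\ll_\epsilon T^{2+\epsilon}.
\]
This estimate contains the Weyl bound for $\zeta$, and interpolation with the fourth moment gives the exponent $5/4$ for the sixth moment. Both exponents stood until the recent work of de Faveri and Pandey \cite{DFP}, who lowered them to $2-\frac{520}{445121}$ and $\frac54-\frac1{60}$.

For primitive Dirichlet characters modulo $q$, the Weyl bound $L(1/2,\chi)\ll_\epsilon q^{1/6+\epsilon}$ is a theorem of Petrow and Young \cite{PY}. More is known when $q$ is squarefree and $q^\delta$-smooth, that is, has no prime factor above $q^\delta$. For such moduli Irving \cite{Irv} replaced $1/6$ by $27/164+O(\delta)$, which was slightly refined in \cite{WX}. Nunes \cite{Nun} proved that
\begin{equation}\label{nunes}
\sum_{\chi \bmod q}|L(1/2,\chi)|^{12}\ll_\delta q^{2+O(\delta)}.
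\end{equation}
He also bounded the size of the set $\mathcal R(V;q)$ of primitive $\chi$ modulo $q$ with $|L(1/2,\chi)|>V$. We shall use the following parts of \cite[Theorem 1.2]{Nun}, the first of which is the classical fourth moment:
\begin{equation}\label{known}
\#\mathcal R(V;q)\ll_\delta q^{O(\delta)}
\begin{cases}
qV^{-4}&(V>0),\\
qV^{-6}+q^5V^{-32}&(V>q^{3/20}).
\end{cases}
\end{equation}

For powers of a fixed odd prime, the exponent $2$ is due to Mili\'cevi\'c and White \cite{MW}. Miao and Zhang \cite{MZ} adapted the method of \cite{DFP} to these moduli and reached $2-\frac{51}{261961}$ and $\frac54-\frac3{332}$. Both \cite{DFP} and \cite{MZ} exploit explicit square-root phases produced by stationary phase. No such evaluation is available for squarefree moduli, and to our knowledge \eqref{nunes} has not been improved. Our main result saves a power of $q$ in it.

\begin{thm}\label{12th}
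Let $\delta>0$. For every squarefree $q^\delta$-smooth $q$,
\[
\sum_{\chi \bmod q}|L(1/2,\chi)|^{12}\ll_\delta q^{2-\frac1{37}+O(\delta)},
\qquad
\sum_{\chi \bmod q}|L(1/2,\chi)|^{6}\ll_\delta q^{\frac54-\frac1{52}+O(\delta)}.
\]
\end{thm}

We derive this from two large value estimates.

\begin{thm}\label{large}
For the same moduli and every $V>0$,
\begin{subnumcases}{\#\mathcal R(V;q)\ll_\delta q^{O(\delta)}}
q^{8/5}V^{-46/5},\label{A1}\\
q^{73/37}V^{-12}.\label{A2}
\end{subnumcases}
\end{thm}

\subsection{Remarks}

\begin{enumerate}[(i)]
\item By \eqref{A1} and the fourth moment, the moment of order $k\in[4,46/5]$ has exponent at most $1+3(k-4)/26$, where \eqref{nunes} gives $1+(k-4)/8$. Together with \eqref{A2}, this improves every moment of order $4<k\le12$.

\item For the largest values we need, and prove, the bound
\[
L(1/2,\chi)\ll_\delta q^{6/37+O(\delta)}
\]
(Corollary \ref{pointwise}). This is the exponent obtained for $\zeta$ by Haneke \cite{Han}, and the proof is a $q$-analogue of the two-dimensional van der Corput method.

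\item We do not reach the conjectured bound $q^{1+\epsilon}$ for the sixth moment, and we prove nothing new for prime moduli. The exponent $2$, over primitive characters, does hold under a weaker hypothesis than that of \eqref{nunes}: it is enough that the squarefree number $q$ has a $q^\delta$-smooth divisor $\ge q^{1/3}$. See the comment after Proposition \ref{lattice}.

\item Several ingredients have earlier models. Proposition \ref{short} is essentially the reduction of \cite{Nun}, and Proposition \ref{variance} is a $q$-analogue of a fourth moment estimate of Robert and Sargos \cite{RS}. Proposition \ref{lattice} reflects the description of character twists by Hecke points (see \cite{Ven}), and its off-diagonal resembles that of Bykovskii \cite{Byk}. The proof of \eqref{sB} follows Karatsuba's treatment of double character sums. The partition used for \eqref{M3} is the density-restoring partition of \cite{GPW}. Representations of $\mathrm{SL}_2$ were applied to bilinear forms by Pascadi \cite{Pas}, and our use of monodromy groups follows \cite{FKM}.
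\end{enumerate}

\subsection{Overview of the proof and comparison with $\zeta$}
Factors $q^{O(\delta)}$ are dropped in this sketch. Let $\W$ consist of $R$ characters with central values of size $V$, and put
\begin{equation}\label{HZ}
H=\frac{q}{RV^4},\qquad Z=\frac{q^2}{RV^{12}}.
\end{equation}
These are the savings we want over the fourth and the twelfth moment. Factor $q=rQ$ with $r$ of size $H$. Splitting $|L(1/2,\chi)|^2$ over lattices of index $r$ leads to the bilinear forms
\[
\sum_{\chi,\xi\in\W}c_\chi c'_\xi\prod_{p\mid Q}F_{\chi_{[p]},\xi_{[p]}}\Big(\frac n{n+r^2}\Big),\qquad n\ll r^2,
\]
where $F$ is a bounded hypergeometric sum. The trivial bound $R^2$ recovers \eqref{nunes}, and we have to save $Z^{1/2}$ on average over $n$.

At $V=q^{1/8}$ the set $\W$ may have $q^{1/2}$ elements, and orthogonality saves nothing. For $\zeta$, this obstacle is overcome in \cite{DFP} by means of additive energy. We use instead the factorization of the kernel over primes. Write $Q=as$ with $a$ a little smaller than $R$. Among characters $\chi$ with the same component modulo $a$, the primes dividing $a$ contribute a constant, so Cauchy--Schwarz removes them. This is the $q$-van der Corput method of \cite{HBhyb}, applied to an arbitrary set of characters. The remaining modulus $s$ is small enough to give cancellation in $\xi$ when $V$ is near $q^{1/8}$, and in $n$ when $V$ is larger.

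The argument requires that $\W$ is not concentrated in cosets. We deduce this from the short second moment.

\section{Preliminary results}

Unless stated otherwise, $q$ is squarefree and $q^\delta$-smooth. We may assume that $\delta$ is small and that $q$ is large in terms of $\delta$. When counting primitive characters we may also assume that $q$ is odd.

We write $X\lesssim Y$ if $|X|\ll_\delta q^{C\delta}Y$ for an absolute constant $C$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Logarithms, divisor functions and factors $O(1)^{\omega(q)}$ are all $\lesssim1$. Smoothness is used as follows. If $d_1\mid d_2\mid q$ and $d_1\lesssim X\lesssim d_2$, then there is $d\approx X$ with $d_1\mid d\mid d_2$. If $d_1\le X$, we can also take $d\le X$.

The component of a character $\chi$ modulo a divisor $d$ of its modulus is denoted by $\chi_{[d]}$. A \emph{class modulo $d$} consists of the characters with a given component modulo $d$. For a set $\W$ of characters, $M(d)$ is the largest number of elements of $\W$ in one class modulo $d$.

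\subsection{On certain exponential sums}

Let $p$ be an odd prime and $e_p(x)=e^{2\pi ix/p}$. For non-trivial characters $\chi,\chi',\xi$ modulo $p$, and $m,z\in\Ff_p$ with $z\ne0,1$, put
\begin{align*}
K_\chi(m)&=p^{-1/2}\sum_{u\in\Ff_p}\chi(u+1)\ov\chi(u)e_p(mu),\\
F_{\chi,\xi}(z)&=p^{-1/2}\sum_{u\in\Ff_p}\chi(u-z)\ov\chi(u-1)\ov\xi(u),\\
G_{\chi,\chi',\xi}(z)&=F_{\chi,\xi}(z)\ov{F_{\chi',\xi}(z)}-\one_{\chi=\chi'}.
\end{align*}
Weil's bound gives $|K_\chi|,|F_{\chi,\xi}|\le2$. If $\left(\begin{smallmatrix}\gamma_1&\gamma_2\\ \gamma_3&\gamma_4\end{smallmatrix}\right)\in\mathrm{GL}_2(\Ff_p)$ has no zero entry, the substitution $y=-\gamma_4u/\gamma_3$ gives
\begin{equation}\label{cross}
\sum_y\chi(\gamma_1y+\gamma_2)\ov\chi(\gamma_3y+\gamma_4)\ov\xi(y)
=p^{1/2}\chi\Big(\frac{\gamma_1}{\gamma_3}\Big)\ov\xi\Big({-\frac{\gamma_4}{\gamma_3}}\Big)F_{\chi,\xi}\Big(\frac{\gamma_2\gamma_3}{\gamma_1\gamma_4}\Big).
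\end{equation}
The deeper estimates that we need are collected in the next proposition, which is proved in Section \ref{complete}.

\begin{prop}\label{sums}
Below, all characters are non-trivial modulo $p$ and all implied constants are absolute.
\begin{enumerate}[\rm(a)]
\item For $j\in\Ff_p^*$, the matrix $\big(K_\chi(m)\ov{K_\chi(m+j)}\big)_{\chi,m}$ has operator norm $O(p^{1/2})$.

\item Let $z\ne0,\pm1$. If $\eta$ lies outside a set of $O(1)$ characters determined by $\chi,\chi'$, then for every $\eta'$,
\[
\sum_\xi G_{\chi,\chi',\xi}(z)\ov{G_{\eta,\eta',\xi}(z)}\ll p^{1/2}.
\]

\item Let $c\in\Ff_p^*$. We have
\[
\sum_{\substack{n\in\Ff_p\\ n(n+c)(2n+c)\ne0}}G_{\chi,\chi',\xi}\Big(\frac n{n+c}\Big)\ov{G_{\chi,\chi',\xi'}\Big(\frac n{n+c}\Big)}e_p(kn)\ll p^{1/2}
\]
if $k\ne0$. The same holds for $k=0$ if $\xi'$ lies outside a set of $O(1)$ characters determined by $\chi,\chi',\xi$.

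\item Let $(a_i,b_i)\in\Ff_p^2$ for $i=1,2,3$, write $(a_I,b_I)=\sum_{i\in I}(a_i,b_i)$, and let
\[
P(x,y)=\prod_{I\subset\{1,2,3\}}K_\chi\big((x+a_I)(y+b_I)\big)^{*},
\]
where $*$ conjugates the factors with $|I|$ odd. The sum
\[
\widehat P(u,v)=\sum_{x,y}P(x,y)e_p(ux+vy)
\]
is $O(p)$ for all but $O(1)$ pairs $(u,v)$. If no $(a_i,b_i)$ equals $(0,0)$, it is $O(p^{3/2})$ for every pair.
\end{enumerate}
\end{prop}

For a primitive character $\psi$ modulo $Q\mid q$ we write
\[
K_\psi(m)=\prod_{p\mid Q}K_{\psi_{[p]}}(c_pm).
\]
Here the $c_p\in\Ff_p^*$ do not depend on $\psi$ or $m$. Our estimates are uniform in them, so we leave them out of the notation. Orthogonality of multiplicative and additive characters gives
\begin{equation}\label{orth}
\sum_\psi\Big|\sum_{m\bmod Q}b_mK_\psi(m)\Big|^2\le Q\sum_{m\bmod Q}|b_m|^2.
\end{equation}

\begin{lem}\label{vdC}
Let $\mathcal B\subset\Zz^2$ be a product of two intervals with at most $L_1$ and $L_2$ elements, where $L_1,L_2\ge1$. Put $A=L_1L_2$. If $A\le Q^{8/15}$ and $L_1,L_2\le Q^{8/15}A^{-1/3}$, then
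\[
\sum_{(x,y)\in\mathcal B}K_\psi(xy)\lesssim Q^{1/15}A^{5/6}.
\]
\end{lem}

\begin{proof}
Let $\beta=Q^{1/15}A^{-1/6}$. We may assume $\beta\le1$. Factor $Q=d_1d_2d_3s$ with
\[
d_i\approx A^{1/2}\beta^{2^{i-1}},\qquad s\approx A\beta^8=Q^{8/15}A^{-1/3}.
\]
Let $\mathbf h_i$ be the difference of two uniformly random integer points of $[0,L_1/d_i)\times[0,L_2/d_i)$, all choices being independent. The probability that $\mathbf h_i=0$ is at most $d_i^2/A\approx\beta^{2^i}$. For any $t\ge1$, the probability that $\mathbf h_i$ is non-zero and divisible by $t$ is $O(1/t)$.

Shift $(x,y)$ by $d_1$ times a random point of the first box. The factor of modulus $d_1$ is unchanged, and Cauchy--Schwarz removes it. Repeating this with $d_2$ and $d_3$, we get
\begin{equation}\label{A3}
\Big|\frac1A\sum_{\mathcal B}K_\psi(xy)\Big|^8\lesssim\beta^8+\mathbb E\bigg[\one_{\mathbf h_1,\mathbf h_2,\mathbf h_3\ne0}\,\frac1A\Big|\sum_{(x,y)\in\mathcal B'}\prod_{p\mid s}P_p(x,y)\Big|\bigg].
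\end{equation}
Here $\mathcal B'\subset\mathcal B$ is a box depending on the shifts. Up to a dilation of $x$, the function $P_p$ is that of Proposition \ref{sums}(d) with shifts $d_i\mathbf h_i$.

Let $t$ be the product of the primes $p\mid s$ that divide some $\mathbf h_i$. By Proposition \ref{sums}(d), $P_p$ is the sum of a function whose Fourier transform is everywhere $O(p)$ and of $O(1)$ additive characters with coefficients $O(p^{-1/2}(p,t)^{1/2})$. Expand the product, and let $s'$ be the product of the primes at which the former summand is chosen. For every real $\alpha$ we have
\[
\sum_{u\bmod s'}\min\big(L_i,\|\alpha-u/s'\|^{-1}\big)\lesssim L_i+s'.
\]
Completing both variables modulo $s'$ therefore bounds the inner sum in \eqref{A3} by
\[
\lesssim\sum_{s'\mid s}\min\Big(1,\frac{ts'}s\Big)^{1/2}\frac{(L_1+s')(L_2+s')}{s'}\lesssim s+L_1+L_2+A\Big(\frac ts\Big)^{1/2}.
\]
The factor $t^{1/2}$ contributes $\lesssim1$ to the expectation. The hypotheses give $L_1,L_2,As^{-1/2}\lesssim s$. So \eqref{A3} is $\lesssim\beta^8$.
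\end{proof}

\subsection{Approximate functional equation}

A smooth dyadic partition in \cite[Theorem 5.3 and Proposition 5.4]{IK} gives the following.

\begin{lem}\label{AFE}
For $\chi$ primitive modulo $q$,
\[
|L(1/2,\chi)|\ll_\delta1+\sum_{N}\Big|N^{-1/2}\sum_n\chi(n)w(n/N)\Big|,
\]
where $N\le q^{1/2+\delta}$ runs over powers of two. The real function $w$ is supported in $[1/2,2]$, satisfies $w^{(j)}\ll_j1$, and depends only on $N$, $q$ and $\chi(-1)$.
\end{lem}

We fix one such pair $(N,w)$, and for every $\chi$ modulo $q$ we put
\[
S(\chi)=N^{-1/2}\sum_n\chi(n)w(n/N).
\]

\section{A short second moment}

For $q=q_1Q_1$ and $\psi$ primitive modulo $Q_1$, let
\[
T(\psi)=\frac1{q_1}\sum_{\chi\bmod q_1}|S(\chi\psi)|^2.
\]
Put $\Omega(x,y)=\int w(t+x)w(t)e^{-2\pi ity}\,dt$. This function vanishes for $|x|\ge2$, has bounded derivatives, and decays rapidly in $y$.

\begin{prop}\label{short}
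We have
\[
T(\psi)\lesssim1+Q_1^{-1/2}\sum_{g\mid Q_1}g^{1/2}|\Sigma_g(\psi)|,
\]
where
\[
\Sigma_g(\psi)=\sum_{0<|h|\le\frac{2N}{gq_1}}\ \sum_{0<|k|\le\frac{q^\delta Q_1}{gN}}\Omega\Big(\frac{ghq_1}N,\frac{gkN}{Q_1}\Big)K_{\psi_{[Q_1/g]}}(hk).
\]
\end{prop}

\begin{proof}
By orthogonality and positivity,
\[
T(\psi)\le\frac1N\sum_h\sum_n\psi(n+hq_1)\ov\psi(n)\,w\Big(\frac{n+hq_1}N\Big)w\Big(\frac nN\Big).
\]
The term $h=0$ is $O(1)$. For $h\ne0$ we apply Poisson summation in $n$ and factor the complete sum over the primes. These terms become
\[
Q_1^{-1/2}\sum_{h\ne0}\sum_k\Omega\Big(\frac{hq_1}N,\frac{kN}{Q_1}\Big)\prod_{p\mid Q_1}\Big(K_{\psi_{[p]}}(c_phk)+p^{1/2}\one_{p\mid(h,k)}\Big),
\]
with $c_p=q_1\ov{Q_1/p}$. Here we used $K_{\psi_{[p]}}(0)=-p^{-1/2}$. For $k=0$ the product is at most $(h,Q_1)Q_1^{-1/2}$ in absolute value, so these terms contribute $\lesssim N/q$. The terms with $|k|>q^\delta Q_1/N$ are negligible. It remains to expand the product and to replace $h,k$ by $gh,gk$.
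\end{proof}

\begin{cor}\label{pointwise}
For $\chi$ primitive modulo $q$ we have $L(1/2,\chi)\lesssim q^{6/37}$.
\end{cor}

\begin{proof}
It suffices to bound $S(\chi)$. By \cite[Theorem 1.1]{Irv}, the sum of $\chi$ over an interval of length $N\le q$ is $\lesssim N^{23/41}q^{11/82}$. This settles the case $N\le q^{17/37}$.

For larger $N$, take $q_1\approx q^{12/37}$ and $\psi=\chi_{[Q_1]}$. The two ranges in $\Sigma_g(\psi)$ have lengths $\lesssim q^{8/37}$, with product $A\approx q^{13/37}g^{-2}$. The modulus $Q=Q_1/g$ satisfies
\[
Q^{8/15}\gtrsim q^{1/111}A,\qquad Q^{8/15}A^{-1/3}\gtrsim q^{9/37}.
\]
Partial summation and Lemma \ref{vdC} give $g^{1/2}\Sigma_g(\psi)\lesssim q^{25/74}\approx Q_1^{1/2}$. Hence $|S(\chi)|^2\le q_1T(\psi)\lesssim q^{12/37}$.
\end{proof}

\subsection{The second moment on average}

Let $\Psi$ be the set of primitive $\psi$ modulo $Q_1$ with $T(\psi)\ge q^{C_0\delta}$. We fix the absolute constant $C_0$ so large that the term $1$ in Proposition \ref{short} can be omitted for $\psi\in\Psi$.

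\begin{prop}\label{variance}
Let $Q_1=q_2q_3$ with $q_3\le Y:=q/q_1^2$. There are numbers $E(\phi)\ge0$, indexed by the primitive characters $\phi$ modulo $q_3$, such that
\[
\sum_{\substack{\psi\in\Psi\\ \psi_{[q_3]}=\phi}}T(\psi)^2\lesssim\frac Y{q_3}+E(\phi),
\qquad
\sum_\phi E(\phi)^2\lesssim q^2q_1^{-6}.
\]
\end{prop}

\begin{proof}
On $\Psi$ we have $T(\psi)^2\lesssim Q_1^{-1}\sum_gg|\Sigma_g(\psi)|^2$, and we may treat each $g$ separately. Write
\[
\Sigma_g(\psi)=\sum_{0<|m|\le Y'}\alpha_mK_{\psi_{[Q_1/g]}}(m),
\]
where $Y'\approx Y/g^2$ and the coefficients $\alpha_m\lesssim1$ do not depend on $\psi$. Put $q_i'=q_i/(g,q_i)$ and $\phi'=\phi_{[q_3']}$. By \eqref{orth} for the modulus $q_2'$,
\[
\frac g{Q_1}\sum_{\psi_{[q_3]}=\phi}|\Sigma_g(\psi)|^2\le\frac g{q_3}\sum_{|j|\le2Y'/q_2'}|E_j(\phi)|,
\]
where
\[
E_j(\phi)=\sum_m\alpha_m\ov{\alpha_{m+jq_2'}}K_{\phi'}(m)\ov{K_{\phi'}(m+jq_2')}.
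\]
The term $j=0$ contributes $\lesssim Y/q_3$. We put the others into $E(\phi)$.

The matrix of the products $K_{\phi'}(m)\ov{K_{\phi'}(m+jq_2')}$, indexed by $\phi'$ and $m\bmod q_3'$, is a tensor product over $p\mid q_3'$. Its factors have norm $O(p^{1/2})$ for $p\nmid j$, by Proposition \ref{sums}(a), and trivially norm $O(p)$ for $p\mid j$. Collecting the $m$ in each residue class modulo $q_3'$, we find
\[
\sum_\phi|E_j(\phi)|^2\lesssim(g,q_3)(j,q_3)Y'(Y'+q_3')\lesssim(j,q_3)Y^2.
\]
By the triangle inequality, the terms $j\ne0$ together have $\ell^2$-norm
\[
\lesssim\frac g{q_3}\cdot\frac{Y'}{q_2'}\cdot Y\lesssim\frac{Y^2}{Q_1}=qq_1^{-3}.\qedhere
\]
\end{proof}

It follows that large values are well distributed among classes.

\begin{cor}\label{spread}
Let $R,V\ge1$, and suppose that $H,Z\ge1$ in \eqref{HZ}. Let $\W_0$ be a set of $\lceil R\rceil$ primitive characters with $|S(\chi)|\ge q^{C_0\delta}V$. Then $\W_0$ has a subset $\W$ of size $\approx R$ for which
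\begin{align}
M(d)&\lesssim RH/d+Z&&(d\mid q),\label{M1}\\
M(d)&\lesssim Z^{1/5}&&(d\mid q,\ d\ge qV^{-2}).\label{M2}
\end{align}
If $H^2Z\le Rq^{-1/100}$, we can also arrange that, for some divisor $f\lesssim H^2$ of $q$,
\begin{equation}\label{M3}
M(d)\lesssim Rd^{-1/2}\qquad(d\mid q/f,\ d\le R^2Z^{-2}).
\end{equation}
\end{cor}

\begin{proof}
Let $k(\cdot)$ denote the number of elements of $\W_0$ in a class, and let $C$ be a large absolute constant.

Suppose first that $d\le qV^{-4}=RH$. Apply Proposition \ref{variance} with $q_3=d$ and with $q_1\approx V^2$, $q_1\le V^2$. We have $T(\psi)\ge q^{2C_0\delta}k(\psi)$, so
\[
k(\phi)\lesssim RH/d+E(\phi),\qquad\sum_\phi E(\phi)^2\lesssim RZ.
\]
Call $\phi$ heavy if $k(\phi)>q^{C\delta}(RH/d+Z)$. Heavy classes satisfy $k(\phi)\lesssim E(\phi)$. The number of elements in them is therefore at most
\[
q^{-C\delta}Z^{-1}\sum_{\phi\text{ heavy}}k(\phi)^2\lesssim q^{-C\delta}R.
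\]

Suppose next that $d\ge qV^{-2}$. Take a multiple $q_1$ of $q/d$ with $q_1\approx Z^{1/5}V^2$ and $q_1\le Z^{1/5}V^2\le q^{2/5}$. Take $q_3\approx Y$ with $q_3\le Y$. Call a class $\psi$ modulo $Q_1$ heavy if $k(\psi)>q^{C\delta}Z^{1/5}$. Then $T(\psi)\ge k(\psi)Z^{-1/5}>q^{C\delta}$. In a class $\phi$ containing a heavy $\psi$, the term $Y/q_3$ of Proposition \ref{variance} can thus be omitted. Hence
\[
\sum_{\psi\text{ heavy}}k(\psi)\le q^{-3C\delta}Z^{1/5}\sum_{\psi\text{ heavy}}T(\psi)^4\lesssim q^{-3C\delta}Z^{1/5}q^2q_1^{-6}\lesssim q^{-3C\delta}R.
\]

Remove all the heavy classes, for all these $d$. If $C$ is large enough, at least $R/2$ characters remain. They satisfy \eqref{M2}, since $Q_1\mid d$. They satisfy \eqref{M1} for $d\le RH$, and hence for larger $d$ on passing to a divisor $\approx RH$.

For \eqref{M3} we extract subsets one at a time, as long as at least $R/4$ characters are left. At each step, choose a divisor $f\le H^2R/Z$ of $q$ and a class modulo $f$ so as to maximize $f^{1/2}|\mathcal C|$, where $\mathcal C$ is the set of remaining characters in that class. Then extract $\mathcal C$. Comparison with $f=1$ and \eqref{M1} give
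\[
R\lesssim RHf^{-1/2}+Zf^{1/2}\le RHf^{-1/2}+Rq^{-1/200},
\]
so $f\lesssim H^2$. If $d\mid q/f$ and $d\le H^2$, then $df$ is also an admissible modulus. By maximality, $\mathcal C$ has at most $|\mathcal C|d^{-1/2}$ elements in each class modulo $d$.

For some $f$, the union $\W$ of the sets extracted with that $f$ has size $\approx R$. It satisfies \eqref{M3} for $d\le H^2$. For $H^2<d\le R^2Z^{-2}$, \eqref{M3} follows from \eqref{M1}.
\end{proof}

\section{A bilinear form over characters}

Let $q=rQ$, and let $\W$ be a non-empty set of primitive characters modulo $q$. Let $\mathcal N$ be the set of integers $n\ne0,-r^2$ with $|n|\le C_1r^2$, for a large absolute constant $C_1$. For $n\in\mathcal N$ put
\[
g(n)=\big(Q,\;n(n+r^2)(2n+r^2)\big).
\]
For $d\mid Q/g(n)$, let
\[
F_d(\chi,\xi;n)=\prod_{p\mid d}F_{\chi_{[p]},\xi_{[p]}}\Big(\frac n{n+r^2}\Big),
\]
and define $G_d(\chi,\chi',\xi;n)$ in the same way. With $g=g(n)$, set
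\[
B(n)=\sup_{|b|,|c|\le1}\ \sum_{\xi\in\W}\Big|\sum_{\chi\in\W}c(\chi)\,b(\chi_{[g]},\xi_{[g]})\,F_{Q/g}(\chi,\xi;n)\Big|.
\]
The trivial bound is $B(n)\lesssim|\W|^2$.

\begin{prop}\label{lattice}
If $|S(\chi)|\ge U$ for all $\chi\in\W$, then
\[
U^4\lesssim r+\frac Q{|\W|}+\frac{(qr)^{1/2}}{|\W|^2}\Big(\frac1{r^2}\sum_{n\in\mathcal N}B(n)^2\Big)^{1/2}.
\]
\end{prop}

The proof does not use the smoothness of $q$. If $q^{1/8}\le V\le q^{1/6}$, $r\approx V^8/q$ and $|\W|\ge q^2V^{-12}$, the trivial bound for $B(n)$ gives $U\lesssim V$. With the fourth moment, this proves the last claim of Remark (iii).

\begin{proof}
For $\mathbf n=(n_1,n_2)$ write $\chi(\mathbf n)=\chi(n_1)\ov\chi(n_2)$ and $w(\mathbf n)=w(n_1)w(n_2)$. For $x\in(\Zz/r\Zz)^*$, let $\Lambda_x$ be the lattice defined by $n_1\equiv xn_2\pmod r$. Since $\chi_{[r]}$ is primitive,
\[
\chi_{[r]}(\mathbf n)=\sum_x\chi_{[r]}(x)\one_{\Lambda_x}(\mathbf n).
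\]
Let $A_x$ be a matrix of determinant $r$ whose columns form a reduced basis of $\Lambda_x$. The columns have lengths $\lambda_x\ll r^{1/2}$ and $\asymp r/\lambda_x$. Summing $|S(\chi)|^2$ over $\W$ gives
\begin{equation}\label{start}
N|\W|U^2\le\sum_{\chi\in\W}\sum_x\chi_{[r]}(x)\sum_{\mathbf v\in\Zz^2}w(A_x\mathbf v/N)\chi_{[Q]}(A_x\mathbf v).
\end{equation}
Only $\mathbf v\ne0$ with $v_1\ll N/\lambda_x$ and $v_2\ll N\lambda_x/r$ contribute.

A vector $\mathbf n$ lies in at most $(n_1,n_2,r)$ of the lattices, so $\#\{x:\lambda_x\le\lambda\}\lesssim\lambda^2$. The terms with $v_1v_2=0$ therefore contribute
\[
\ll|\W|\sum_xN/\lambda_x\lesssim|\W|Nr^{1/2}.
\]

For the other terms, restrict $x$ to a dyadic range $\lambda_x\asymp\lambda$. The matrices $A_x'=A_x\operatorname{diag}(1/\lambda,\lambda/r)$ have bounded entries and determinant $1$, so their rows have length $\asymp1$.

We claim that, for a given $x$, only $O(1)$ of the $A_{x'}$ have a row parallel to a row of $A_x$. Both coordinate projections of $\Lambda_x$ are onto $\Zz$, so the rows of $A_x$ are primitive, and parallel rows agree up to sign. The determinant then fixes the other row of $A_{x'}$ up to integer multiples of the common row. As $A'_{x'}$ is bounded, only $O(1)$ multiples can occur. This proves the claim. We may thus split the range into $O(1)$ sets $\mathcal X$, in each of which distinct matrices have no parallel rows.

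The Fourier transform of $\mathbf y\mapsto w(A_x'\mathbf y)$ decays rapidly, uniformly in $x$. Fourier inversion therefore separates $x$ from $\mathbf v$ in the weight. The remaining part of \eqref{start} is then
\[
\lesssim\sum_{\substack{0<|v_1|\ll N/\lambda\\0<|v_2|\ll N\lambda/r}}\Big|\sum_{x\in\mathcal X}c_x\sum_{\chi\in\W}\chi_{[r]}(x)\chi_{[Q]}(A_x\mathbf v)\Big|
\]
for some $\lambda$, some $\mathcal X$ and some $|c_x|\le1$. The summand vanishes unless $(v_1,v_2,Q)=1$, and then depends only on the image of $\mathbf v$ in $\Pp^1(\Zz/Q\Zz)$. Since $N^2/r\lesssim Q$, the divisor bound shows that $v_1v_2'\equiv v_1'v_2\pmod Q$ has $\lesssim N^2/r$ solutions in this range. Cauchy--Schwarz now gives
\begin{equation}\label{afterCS}
|\W|^2U^4\lesssim|\W|^2r+\frac1r\sum_{x,x'\in\mathcal X}|D(x,x')|,
\end{equation}
where, with $\gamma=A_x\adj(A_{x'})$,
\[
D(x,x')=\sum_{\chi,\xi\in\W}\chi_{[r]}(x)\ov{\xi_{[r]}}(x')\sum_{\mathbf y\in\Pp^1(\Zz/Q\Zz)}\chi_{[Q]}(\gamma\mathbf y)\ov{\xi_{[Q]}}(\mathbf y).
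\]
For $x=x'$ the inner sum is $\varphi(Q)\one_{\chi_{[Q]}=\xi_{[Q]}}$. Thus $D(x,x)\ge0$, and orthogonality modulo $r$ gives $\sum_xD(x,x)\le rQ|\W|$.

Let $x\ne x'$. Up to sign, the entries $\gamma_1,\dots,\gamma_4$ of $\gamma$ are the determinants formed from a row of $A_x$ and a row of $A_{x'}$. They are non-zero and $O(r)$. Hence $n=\gamma_2\gamma_3$ lies in $\mathcal N$, and $\gamma_1\gamma_4=n+r^2$.

The sum over $\mathbf y$ factors over the primes $p\mid Q$. For $p\nmid g(n)$ the factor is given by \eqref{cross}. For $p\mid g(n)$ it is $O(p^{1/2})$ by Weil's bound, unless $p$ divides $\mu_1=(\gamma_2,\gamma_3,Q)$ or $\mu_2=(\gamma_1,\gamma_4,Q)$, when it is at most $p$. Therefore
\[
D(x,x')\lesssim(Q\mu_1\mu_2)^{1/2}B(n).
\]

Each $n$ comes from $\lesssim1$ matrices $\gamma$. The columns of $\gamma$ lie in $\Lambda_x$, so $\gamma$ determines $x$ modulo $r/t$, where $t=(\gamma_1,\dots,\gamma_4,r)$. Together, $\gamma$ and $x$ determine $x'$. So each $\gamma$ comes from at most $t$ pairs $(x,x')$. Let $\rho(n)$ be the largest divisor of $q$ whose square divides $n$. Then $t\mu_1\le\rho(n)$ and $t\mu_2\le\rho(n+r^2)$, whence
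\[
\sum_{x\ne x'}|D(x,x')|\lesssim Q^{1/2}\sum_{n\in\mathcal N}\big(\rho(n)+\rho(n+r^2)\big)B(n).
\]
Finally $\sum_{0<n\le X}\rho(n)^2\le\sum_{k\mid q}X\lesssim X$. Apply Cauchy--Schwarz and insert the result in \eqref{afterCS}.
\end{proof}

\subsection{The bilinear form on average}

\begin{prop}\label{bilinear}
Suppose that $|\W|\approx R$ and $1\le J\le R$. Let $Q=as$ with $a\approx R/J$, and let $\mathcal N_a=\{n\in\mathcal N:g(n)\mid a\}$. Then
\[
\frac1{r^2}\sum_{n\in\mathcal N_a}B(n)^2\lesssim R^4\max_{d\mid s}\sigma(d),
\]
where the numbers $\sigma(d)\ge0$ satisfy
\begin{align}
\sigma(d)&\lesssim M(Q/d)/J,\label{sA}\\
\sigma(d)^2&\lesssim\frac{d^{1/2}M(d)}R\,\max_{t\mid d}\frac{t^{1/2}M(t)}R,\label{sB}\\
\sigma(d)^2&\lesssim\frac{u^{1/2}}{r^2}+\max_{t\mid u}\ t^{-1/2}\min\Big(1,\frac{d\,M(d/t)}{uR}\Big)\quad\text{for every }u\mid d.\label{sC}
\end{align}
\end{prop}

\begin{proof}
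Partition $\W$ into $\lesssim R/J$ blocks, each having at most $J$ elements and lying in one class modulo $a$. Let $n\in\mathcal N_a$ and $g=g(n)$. For fixed $\xi$, the factor $b(\chi_{[g]},\xi_{[g]})F_{a/g}(\chi,\xi;n)$ is $\lesssim1$ and is constant on each block. Cauchy--Schwarz over $\xi$ and the blocks gives
\[
B(n)^2\lesssim\frac{R^2}J\sum_{(\chi,\chi')}\Big|\sum_{\xi\in\W}F_s(\chi,\xi;n)\ov{F_s(\chi',\xi;n)}\Big|,
\]
where $(\chi,\chi')$ runs over the pairs lying in a common block.

Let $\mathcal P_d$ be the set of such pairs with $\chi_{[Q/d]}=\chi'_{[Q/d]}$. Writing $F\ov F=G+\one$ at each prime of $s$, we obtain the main inequality with
\[
\sigma(d)=\frac1{r^2R^2J}\sum_{n\in\mathcal N_a}\ \sum_{(\chi,\chi')\in\mathcal P_d}\Big|\sum_{\xi\in\W}G_d(\chi,\chi',\xi;n)\Big|.
\]
Since $|\mathcal P_d|\lesssim R\min(J,M(Q/d))$, we have $\sigma(d)\lesssim1$ and \eqref{sA}.

To prove \eqref{sB}, fix $n$ and replace the absolute values by unimodular coefficients $\varepsilon_{\chi,\chi'}$. By Cauchy--Schwarz in $\xi_{[d]}$, the square of the sum over $\mathcal P_d$ is
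\[
\lesssim RM(d)\sum_{\xi\bmod d}\Big|\sum_{(\chi,\chi')\in\mathcal P_d}\varepsilon_{\chi,\chi'}G_d(\chi,\chi',\xi;n)\Big|^2,
\]
where $\xi$ now runs over all primitive characters modulo $d$. Expand the square into a sum over pairs $(\chi,\chi')$ and $(\eta,\eta')$. Let $t$ be the product of the primes $p\mid d$ at which $\eta$ is exceptional in the sense of Proposition \ref{sums}(b). The sum over $\xi$ factors over the primes and is $\lesssim(dt)^{1/2}$.

For given $t$ there are $\lesssim RJ$ choices of $(\chi,\chi')$, then $\lesssim M(t)$ choices of $\eta$, and at most $J$ choices of $\eta'$. The last display is therefore
\[
\lesssim R^2J^2\,d^{1/2}M(d)\max_{t\mid d}t^{1/2}M(t),
\]
which gives \eqref{sB}.

For \eqref{sC}, put $d'=d/u$. If $d'>R$, the term $t=1$ makes the bound trivial. Otherwise, partition $\W$ anew into $\lesssim d'$ blocks $\mathcal Y$ of size $O(R/d')$, each lying in one class modulo $d'$. For a fixed pair $(\chi,\chi')$,
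\[
\sum_{n\in\mathcal N_a}\Big|\sum_{\xi\in\W}G_d(\chi,\chi',\xi;n)\Big|^2\lesssim d'\sum_{\mathcal Y}\ \sum_{|n|\le C_1r^2}\Big|\sum_{\xi\in\mathcal Y}G_u(\chi,\chi',\xi;n)\Big|^2.
\]
Here we set $G_u=0$ when $n(n+r^2)(2n+r^2)$ is not coprime to $u$.

Expand the square into a sum over $\xi,\xi'$. Let $t$ now be the product of the primes $p\mid u$ at which $\xi'$ is \emph{not} exceptional in the sense of Proposition \ref{sums}(c). The complete sum over $n\bmod u$ at the frequency $k$ is $\lesssim u^{1/2}(k,u)^{1/2}$. At $k=0$ it is $\lesssim ut^{-1/2}$. By completion, the sum over $|n|\le C_1r^2$ is $\lesssim u^{1/2}+r^2t^{-1/2}$.

Given $\xi$ and $t$, the character $\xi'$ lies in $\lesssim1$ classes modulo $d/t$, so there are $\lesssim\min(R/d',M(d/t))$ choices for it. The last display is thus $\lesssim r^2R^2$ times the right-hand side of \eqref{sC}. We conclude by Cauchy--Schwarz in $n$ and the bound $|\mathcal P_d|\lesssim RJ$.
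\end{proof}

\section{Proof of Theorem \ref{large}}

We use three choices of parameters, with $H$ and $Z$ always given by \eqref{HZ}.

\smallskip\noindent\emph{Case 1.} Let $q^{3/26}\le V\le q^{2/15}$, $R=q^{8/5}V^{-46/5}$ and $J=Z^2$. Here
\[
H=q^{-3/5}V^{26/5},\qquad Z=q^{2/5}V^{-14/5}.
\]

\noindent\emph{Cases 2 and 3.} Let $V=q^{\theta/37}$ and $R=q^{73/37}V^{-12}$. Here
\[
Z=q^{1/37},\qquad H=Z^{8\theta-36},\qquad R=Z^{73-12\theta}.
\]
In Case 2 we take $4.9\le\theta\le5$ and $J=Z^{6/5}$. In Case 3 we take $5\le\theta\le5.6$ and $J=Z^2$.

\smallskip
In every case $1\le H\le V^4$ and $Z\ge q^{2/75}$. Moreover,
\begin{equation}\label{room}
H^2Z^3J\le R\quad\text{in Cases 1 and 2},\qquad Z^3J\le R\quad\text{in Case 3}.
\end{equation}
We claim that, for any set $\W_0$ of $\lceil R\rceil$ primitive characters,
\begin{equation}\label{claim}
\min_{\chi\in\W_0}|S(\chi)|\lesssim V.
\end{equation}

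We may suppose that the minimum is at least $q^{C_0\delta}V$. Let $\W$ be given by Corollary \ref{spread}. In Cases 1 and 2 we may use \eqref{M3}, by \eqref{room}. In Case 3 we do not use it, and we put $f=1$. Choose $r\approx H$ with $r\le H$. Then
\[
Q\approx RV^4,\qquad(qr)^{1/2}\approx V^4Z^{1/2}.
\]
By Proposition \ref{lattice}, the claim follows once we show that
\begin{equation}\label{goal}
\frac1{r^2}\sum_{n\in\mathcal N}B(n)^2\lesssim R^4/Z.
\end{equation}

The integers $n$, $n+r^2$ and $2n+r^2$ are non-zero and $O(r^2)$. If $g(n)>Z^3$, one of them is a multiple of a divisor of $Q$ larger than $Z$. This happens for $\lesssim r^2/Z$ values of $n$, and for these the trivial bound is enough.

Now fix a value $g\le Z^3$ of $g(n)$. By \eqref{room} we can factor $Q=as$ with $a\approx R/J$ divisible by $g$ and by $(f,Q)$. Then $s\approx V^4J$ is coprime to $f$. By Proposition \ref{bilinear}, it suffices to prove that $\sigma(d)\lesssim1/Z$ for all $d\mid s$. This bound holds in each of the following ranges.

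\begin{enumerate}[(I)]
\item For $d\le V^4Z/H$, if $J=Z^2$. Use \eqref{sA} and \eqref{M1}.

\item For $d\le V^2/H$, if $J=Z^{6/5}$. Use \eqref{sA} and \eqref{M2}.

\item For $H^2Z^4\le d\lesssim R^2Z^{-6}$, in Cases 1 and 2. By \eqref{sB}, \eqref{M3} and \eqref{M1},
\[
\sigma(d)^2\lesssim Hd^{-1/2}+Zd^{1/2}/R\lesssim Z^{-2}.
\]

\item For $HZ^4\le d\lesssim RH^4Z^{-7}$, in Cases 2 and 3. Choose $u\mid d$ with $u\approx\min(d,H^4Z^{-4})$. Since $H^3\ge Z^8$ and $R\ge Z^3$ in these cases, \eqref{sC} and \eqref{M1} give
\[
\sigma(d)^2\lesssim\frac{u^{1/2}}{H^2}+\Big(\frac Hu\Big)^{1/2}+\frac{dZ}{uR}\lesssim Z^{-2}.
\]

\item For $Z^4\le d\le H^4Z^{-4}$, in Case 2. Taking $u=d$ in \eqref{sC} and using \eqref{M3}, we get
\[
\sigma(d)^2\lesssim d^{1/2}H^{-2}+d^{-1/2}\lesssim Z^{-2}.
\]
\end{enumerate}

We check that these ranges cover all $d\lesssim V^4J$. In Case 1, the ranges (I) and (III) overlap because $(HZ)^3\le V^4$. They reach the endpoint because $R^2Z^{-6}=V^4Z^2$.

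In the other two cases we record $\log d/\log Z$. The ranges become
\[
\begin{array}{c|c}
\text{(I)}&[0,\ 37-4\theta]\\
\text{(II)}&[0,\ 36-6\theta]\\
\text{(III)}&[16\theta-68,\ 140-24\theta]\\
\text{(IV)}&[8\theta-32,\ 20\theta-78]\\
\text{(V)}&[4,\ 32\theta-148]
\end{array}
\]
In Case 2 we must cover $[0,4\theta+1.2]$. The ranges (II), (V) and (IV) contain $[0,6]$, $[4,8]$ and $[8,20]$ respectively, and (III) starts at or below $12$. The endpoint is reached by (IV) if $\theta\ge4.95$ and by (III) if $\theta\le4.95$.

In Case 3 we must cover $[0,4\theta+2]$. The ranges (I) and (IV) overlap because $\theta\le5.75$, and (IV) reaches the endpoint because $\theta\ge5$. This proves \eqref{goal} and \eqref{claim}.

By \eqref{claim} and Lemma \ref{AFE}, in all three cases
\[
\#\mathcal R(q^{C\delta}V;q)\lesssim R
\]
for an absolute constant $C$. Rescaling $V$ by $q^{C\delta}$ only changes the $O(\delta)$ in our bounds. We have therefore proved \eqref{A1} for $q^{3/26}\le V\le q^{2/15}$, and \eqref{A2} for $q^{49/370}\le V\le q^{28/185}$.

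For $V\le q^{3/26}$, \eqref{A1} follows from the first bound in \eqref{known}. For $V\ge q^{28/185}$ we use the second. There $q^5V^{-32}\le q^{73/37}V^{-12}$. By Corollary \ref{pointwise} we may assume $V\lesssim q^{6/37}$, and then also $qV^{-6}\lesssim q^{73/37}V^{-12}$.

Thus \eqref{A1} holds for $V\le q^{2/15}$ and \eqref{A2} for $V\ge q^{49/370}$. The first bound is the stronger one exactly when $V\le q^{69/518}$. Since $\frac{49}{370}<\frac{69}{518}<\frac2{15}$, both hold for all $V$. This proves Theorem \ref{large}.

\begin{proof}[Proof of Theorem \ref{12th}]
Over primitive characters, dyadic summation of \eqref{A2} bounds the twelfth moment. For the sixth moment we use
\[
V^6\min\big(qV^{-4},\,q^{8/5}V^{-46/5}\big)\le q^{16/13}=q^{\frac54-\frac1{52}}.
\]
If $\chi$ is induced by a primitive character $\chi^*$ modulo $q'\mid q$, then $L(1/2,\chi)\lesssim|L(1/2,\chi^*)|$. A conductor $q'\ge q^{1/4}$ is $(q')^{4\delta}$-smooth, so the primitive case applies to it. The smaller conductors contribute $\lesssim q$ by the convexity bound.
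\end{proof}

\section{Bounds on complete exponential sums}\label{complete}

It remains to establish Proposition \ref{sums}. We may assume $p>8$.

\subsection{Proof of (a)}
We have
\[
K_\chi(m)\ov{K_\chi(m+j)}=\frac1p\sum_{x,y\ne0,-1}\chi(t)e_p(mh-jy),\qquad t=\frac{(x+1)y}{x(y+1)},\quad h=x-y.
\]
The terms with $h=0$ add $O(1/p)$ to each entry, and hence $O(1)$ to the norm. For $h\ne0$, put $\tau=t/(1-t)=y(y+h+1)/h$. The excluded values of $x,y$ are those with $\tau\in\{0,-1\}$. The matrices $(p^{-1/2}\chi(t))$ and $(p^{-1/2}e_p(mh))$ have norm at most $1$. So it suffices to bound the norm of the matrix with entries
\[
\sum_{y:\ y(y+h+1)=h\tau}e_p(-jy)\qquad(\tau\in\Ff_p,\ h\in\Ff_p^*).
\]
Apply the unitary Fourier transform in $\tau$. The row of frequency $0$ vanishes. At the frequency $jk\ne0$ we get a quadratic Gauss sum. Up to unimodular factors depending on $k$ alone or on $h$ alone, it equals
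\[
\mathcal T(k,h)=e_p\big(\lambda(kh+k/h+h/k)\big),\qquad\lambda=-j/4.
\]

We realize $\mathcal T$ inside a convolution operator on $\mathrm{SL}_2(\Ff_p)$. For $k\ne0$ let
\[
g(k,x,y)=\begin{pmatrix}x/k&xy/k-k\\1/k&y/k\end{pmatrix}.
\]
A computation gives
\[
\tr\big(g(k,x,y)\,g(h,x',y')^{-1}\big)=\frac kh+\frac hk-\frac{(x-x')(y-y')}{kh}.
\]
For a function $\alpha$ on $\Ff_p^*$, define $\tilde\alpha(g(k,x,y))=\alpha(k)e_p(\lambda(x+y))$, and extend it by zero to the group. Then $\tilde\alpha$ has mean zero and $\|\tilde\alpha\|_2=p\|\alpha\|_2$. Summing over $x,y,x',y'$, we find
\[
\sum_{g,g'}\tilde\alpha(g)\ov{\tilde\beta(g')}\,e_p\big(\lambda\tr(gg'^{-1})\big)=p^3\sum_{k,h}\alpha(k)\ov{\beta(h)}\,\mathcal T(k,h).
\]
Convolution with a class function is scalar on each isotypic component. Hence $\|\mathcal T\|\ll p^{1/2}$ follows if, for every non-trivial irreducible representation $\pi$,
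\begin{equation}\label{eigen}
\frac1{\dim\pi}\sum_ge_p(\lambda\tr g)\tr\pi(g)\ll p^{3/2}.
\end{equation}

We read this off the character table of $\mathrm{SL}_2(\Ff_p)$, where $\dim\pi\asymp p$. The two central elements are negligible. On the other $O(p^2)$ elements of trace $\pm2$, the character is $O(p^{1/2})$. On the regular elements of the split or the non-split torus, it is up to sign a sum of at most two characters $\vartheta$ of that torus. The corresponding classes have size $p(p+1)$ and $p(p-1)$ respectively. On either torus, Weil's bound gives
\[
\sum_t\vartheta(t)e_p\big(\lambda(t+t^{-1})\big)\ll p^{1/2}.
\]
So the sum over $g$ in \eqref{eigen} is $O(p^{5/2})$, as required.

\subsection{Proofs of (b) and (c)}
We use two standard results.

The first is Deligne's theorem \cite{Del}. Consider a lisse sheaf of weight $0$ and bounded conductor on an open subset of $\Aa^1$. If it has no geometrically trivial constituent, its trace function has sum $O(p^{1/2})$.

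The second is the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{Katz}. Call two sheaves \emph{equivalent} if they are geometrically isomorphic up to a twist of rank one. Consider pairwise inequivalent lisse sheaves of rank $2$ whose geometric monodromy groups contain $\mathrm{SL}_2$. Then the geometric monodromy group of their direct sum contains the product of these copies of $\mathrm{SL}_2$.

We have
\[
F_{\chi,\xi}(z)=p^{-1/2}\sum_{xy=z}\chi\ov\xi(x)\,\ov\chi(x-1)\,\chi(1-y).
\]
Up to a unimodular constant, this is the trace function of the normalized hypergeometric sheaf with parameters $(1,\chi\ov\xi;\chi,\ov\xi)$. Let $\mathcal F_{\chi,\xi}$ be the constant twist of that sheaf with trace function $F_{\chi,\xi}$. The two lists of parameters are disjoint. By \cite[Theorem 8.4.2]{Katz}:
\begin{itemize}
\item $\mathcal F_{\chi,\xi}$ is lisse of rank $2$ and weight $0$ on $\Gg_m-\{1\}$, tame, and geometrically irreducible;
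\item the ratio of its two local characters is $(\chi\ov\xi)^{\pm1}$ at $0$ and $(\chi\xi)^{\pm1}$ at $\infty$;
\item its monodromy at $1$ is unipotent and non-trivial.
\end{itemize}
Its geometric monodromy group therefore contains $\mathrm{SL}_2$, and so does that of any non-constant pull-back. The ratios of local characters are invariant under equivalence.

For (b), put $\phi_\chi(u)=\chi(u-z)\ov\chi(u-1)$ and, for $t\in\Ff_p^*$,
\[
C_{\chi,\chi'}(t)=\sum_{u\ne0}\phi_\chi(tu)\ov{\phi_{\chi'}(u)}-p\one_{t=1}\one_{\chi=\chi'}.
\]
Then
\[
G_{\chi,\chi',\xi}(z)=p^{-1}\sum_t\ov\xi(t)C_{\chi,\chi'}(t).
\]
The definition of $G$ and this identity make sense for trivial $\xi$ too, and give a value $O(1)$. By Plancherel, it is enough to show that
\begin{equation}\label{CC}
\sum_tC_{\chi,\chi'}(t)\ov{C_{\eta,\eta'}(t)}\ll p^{3/2}.
\end{equation}

Since $z\ne0,\pm1$, Weil's bound gives $C_{\chi,\chi'}(t)\ll p^{1/2}$ for every $t$. We may therefore discard $t=1,z,1/z$. For the other $t$, substitute $y=(u-z)/(u-1)$. Up to $O(1)$, the sum becomes \eqref{cross} for the characters $\chi,\chi'$ and the matrix $\left(\begin{smallmatrix}z-t&z(t-1)\\1-t&zt-1\end{smallmatrix}\right)$. Thus
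\[
C_{\chi,\chi'}(t)=p^{1/2}\chi\Big(\frac{z-t}{1-t}\Big)\ov{\chi'}\Big(\frac{zt-1}{t-1}\Big)F_{\chi,\chi'}(\kappa(t))+O(1),
\]
where
\[
\kappa(t)=\frac{z(t-1)^2}{(t-z)(zt-1)}.
\]
Deligne's theorem gives \eqref{CC} unless $\kappa^*\mathcal F_{\chi,\chi'}$ and $\kappa^*\mathcal F_{\eta,\eta'}$ are equivalent. If they are, compare them at the double zero $t=1$ and at the simple pole $t=z$ of $\kappa$. This gives
\[
(\eta\ov{\eta'})^2=(\chi\ov{\chi'})^{\pm2},\qquad\eta\eta'=(\chi\chi')^{\pm1}.
\]
Hence $\eta^4\in\{\chi^{\pm4},\chi'^{\pm4}\}$, which leaves at most $16$ characters $\eta$. This proves (b).

For (c), note that $G_{\chi,\chi',\xi}$ is the trace function of a tame sheaf $\mathcal G_\xi$ of weight $0$. This sheaf is $\mathcal F_{\chi,\xi}\otimes\mathcal F_{\chi',\xi}^\vee$ if $\chi\ne\chi'$, and the sheaf of trace-zero endomorphisms of $\mathcal F_{\chi,\xi}$ if $\chi=\chi'$. The map $n\mapsto n/(n+c)$ is an automorphism of $\Pp^1$. If $k\ne0$, the additive twist makes every constituent wildly ramified at $n=\infty$, and Deligne's theorem applies.

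Let $k=0$. If $\mathcal F_{\chi,\xi'}$ is equivalent to $\mathcal F_{\chi,\xi}$ or to $\mathcal F_{\chi',\xi}$, then $\chi\xi'$ is $(\chi\xi)^{\pm1}$ or $(\chi'\xi)^{\pm1}$. If $\chi\ne\chi'$ and $\mathcal F_{\chi,\xi'}$ is equivalent to $\mathcal F_{\chi',\xi'}$, then $\xi'^2=\ov{\chi\chi'}$. These conditions exclude at most six characters $\xi'$. For any other $\xi'$, the monodromy group contains a copy of $\mathrm{SL}_2$ acting on $\mathcal F_{\chi,\xi'}$ alone. This copy has no non-zero invariants in $\mathcal G_\xi\otimes\mathcal G_{\xi'}^\vee$, and (c) follows.

\subsection{Proof of (d)}
The function $e_p(m/2)K_\chi(m)$ is real, as one sees from the substitution $u\mapsto-1-u$. Up to sign, it is the trace function of a lisse sheaf $\mathcal K$ on $\Gg_m$ of rank $2$ and weight $0$. We recall its properties from \cite[Appendix]{Irv} and \cite[Section 5]{Nun}. Its geometric monodromy group is $\mathrm{SL}_2$. Its monodromy at $0$ is unipotent and non-trivial. At $\infty$ it is the sum of tame twists of the two Artin--Schreier sheaves attached to $e_p(\pm m/2)$.

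A third difference of the polynomial $xy$ vanishes, so replacing $K_\chi(m)$ by $e_p(m/2)K_\chi(m)$ does not change $P$. Let $(\alpha_j,\beta_j)$ be the distinct points among the $(a_I,b_I)$, and let $n_j$ be their multiplicities. Let $\mathcal K_j$ be the pull-back of $\mathcal K$ by $(x+\alpha_j)(y+\beta_j)$. These sheaves are lisse on the complement $\mathcal U$ of the lines $x=-\alpha_j$ and $y=-\beta_j$.

On $\mathcal U(\Ff_p)$, the function $P$ is a combination, with bounded coefficients, of the trace functions of the $O(1)$ sheaves
\[
\mathcal H=\bigotimes_j\Sym^{k_j}\mathcal K_j,\qquad0\le k_j\le n_j,\quad k_j\equiv n_j\pmod2.
\]
The $O(p)$ points outside $\mathcal U$ contribute $O(p)$ to $\widehat P$.

The term with all $k_j=0$ is constant. It matters only at $(u,v)=(0,0)$, and it occurs only if all the $n_j$ are even. This cannot happen when all the $(a_i,b_i)$ are non-zero. Indeed, there is then a character $\vartheta:\Ff_p^2\to\ov{\Ff}_2^{\,*}$ that is non-trivial on each of them, and
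\[
\sum_jn_j\vartheta(\alpha_j,\beta_j)=\prod_{i=1}^3\big(1+\vartheta(a_i,b_i)\big)\ne0.
\]

Now suppose that some $k_j>0$. For $i\ne j$, there is a line along which one of $\mathcal K_i,\mathcal K_j$ is unramified and the other has non-trivial unipotent monodromy. So they are inequivalent, and $\mathcal H$ is geometrically irreducible by the Goursat--Kolchin--Ribet criterion.

Let $\mathcal M$ be the intermediate extension of $\mathcal H[2]$ to $\Aa^2$, and let $\widehat{\mathcal M}$ be its Fourier transform. These are geometrically irreducible perverse sheaves, pure of weights $2$ and $4$ (see \cite{Lau}). By \cite[Sections 6 and 7]{QST}, the operations used here, and the passage to cohomology sheaves, preserve boundedness of the complexity uniformly in $p$. In particular, all stalks have dimension $O(1)$, and a cohomology sheaf with finite support is supported on $O(1)$ points. The values of the trace function of $\mathcal M$ outside $\mathcal U$ therefore also contribute $O(p)$ to its Fourier transform.

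Suppose that the support of $\widehat{\mathcal M}$ is all of $\Aa^2$. By irreducibility, its cohomology lies in degrees $-2$ and $-1$, and in degree $-1$ it has finite support. Its trace function is then $O(p)$ outside $O(1)$ points, and $O(p^{3/2})$ at those points. This is what (d) asserts.

It remains to exclude a support of dimension at most one. Let $\mathcal M_y$ be the restriction of $\mathcal M$ to the line with second coordinate $y$. For $u,y\in\ov{\Ff}_p$, let $X(u,y)$ be the compactly supported Euler characteristic of $\mathcal M_y$ twisted by the Artin--Schreier sheaf of $ux$. These are, up to sign, the Euler characteristics of the stalks of the partial Fourier transform of $\mathcal M$ in $x$. That transform is also the inverse partial transform of $\widehat{\mathcal M}$ in $v$.

If the support had dimension at most one, then for all but finitely many $u$ the restriction of $\widehat{\mathcal M}$ to $\{u\}\times\Aa^1$ would have finite support. For those $u$, the number $X(u,y)$ would not depend on $y$.

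On the other hand, let $y\notin\{-\beta_j\}$. At $x=\infty$, the restriction of $\mathcal H$ is a sum of tame twists of the Artin--Schreier sheaves of $\ell(y)x$, where $\ell$ runs over the functions
\[
\ell(y)=\frac12\sum_j\epsilon_j(y+\beta_j),\qquad\epsilon_j\in\{k_j,k_j-2,\dots,-k_j\}.
\]
The Grothendieck--Ogg--Shafarevich formula gives
\[
X(u,y)=X_0(y)+\#\{\ell:\ \ell(y)+u=0\},
\]
where $X_0(y)$ does not depend on $u$. Comparing two values of $y$ at a generic $u$ shows that $X_0$ is constant. It follows that every $\ell$ is constant. But the choice $\epsilon_j=k_j$ gives the slope $\frac12\sum_jk_j$, which is non-zero because $0<\sum_jk_j\le8<p$. This contradiction proves (d), and with it Proposition \ref{sums}.

\end{document}
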